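# Unstable Periodic Orbits in the Nearly Circular Stadium Billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** An explicit family of symbol sequences is shown to escape pruning in the stadium billiard for every length of the straight edges. It gives the lower bound 0.55 for the topological entropy of every stadium. As the stadium shrinks to a disc, whose entropy is zero, the topological entropy is shown to converge to a positive constant. This constant is the entropy of a piecewise linear, area preserving map of the plane. In the limit the entropy is carried by collisions in a shrinking neighborhood of the straight edges.

## I. Introduction

The stadium is bounded by two semicircles of radius 1 and two straight edges of length $2a$. Its billiard is chaotic for every $a>0$ [1], while for $a=0$ it is integrable. One measure of the chaos is the topological entropy, which describes how fast the number of periodic orbits grows with the number of bounces.

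Biham and Kvale [2] introduced a symbolic dynamics with six symbols for this system. They computed the periodic orbits up to order 11 and estimated the entropy at $a=1.6$ to be about 1.15. They also listed sequences that are pruned, that is, have no orbit, for every $a$. For the other sequences pruning was decided numerically, one sequence at a time. Hansen and Cvitanović [3] described the dependence on $a$ by a pruning front.

Several rigorous results followed. Bäcker and Chernov [4] constructed a generating partition, and Činč and Troubetzkoy [5] bounded the entropy above by $\ln 3.49066$. Misiurewicz and Zhang [6] obtained lower bounds for long tables: $\ln2$ for $a>\sqrt3$, and $\ln(1+\sqrt2)$ in the limit $a\to\infty$. Parmenter [7] recently proved that there is a unique measure of maximal entropy.

Less is known about short tables. The only earlier lower bound we know of for small $a$ is the Lyapunov exponent of the Liouville measure, which vanishes like $\sqrt a$ [8]. It is remarked in [3] that only the rotation orbits of the circle survive as $a\to0$. One might therefore expect the topological entropy to vanish as well.

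In this paper we prove that it does not, and we identify its limit. We first give a rule which guarantees that a sequence is not pruned for *any* $a$, and deduce that the entropy always exceeds 0.55. We then prove that, as $a\to0$, the entropy converges to the entropy $h_*$ of the recurrence

$$
X_{i+1}+X_{i-1}=G(X_i),\qquad
G(X)=\begin{cases}-4-2X,& X\le-1,\\ 2X,& |X|\le1,\\ 4-2X,& X\ge1.\end{cases}\tag{1}
$$

Thus the entropy jumps at the circle. A jump of entropy from zero was found earlier for Lozi maps by Yildiz [9].

Section II derives the equations for the orbits and the rule that excludes pruning. Section III contains the three theorems, and Section IV discusses them. The Appendix counts the sequences that obey the rule.

## II. The Method

We use two descriptions of an orbit. The first, by the directions in which it crosses the table, is valid for all $a$. The second, by the rescaled positions of its collisions, leads to Eq. (1). Standard facts about entropy [10] are used freely.

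### A. Itineraries and entropy

The rectangular part of the table is $|x|\le a$, $|y|\le1$. We call the semicircles *caps* and assign the four junction points to them. The billiard map is a homeomorphism of the set of non-grazing collisions. The vertical orbits of period two with $|x|\le a$ are the *bouncing ball orbits*.

The *itinerary* of an orbit segment with $n$ chords lists the $n+1$ boundary pieces that it hits. It also attaches an arrow, up or down, to each chord that joins a cap to itself. For a full orbit this is the information in the symbol sequence of [2].

Let $W_a(n)$ be the number of itineraries with $n$ chords. It is submultiplicative in $n$. Let $N_a(p)$ be the number of points whose period divides $p$, with the bouncing ball orbits excluded. We treat three definitions of the topological entropy together:

$$
h_{\rm per}(a)=\limsup_{p\to\infty}\frac{\ln N_a(p)}p,\qquad
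h_{\rm sym}(a)=\inf_n\frac{\ln W_a(n)}n,\qquad
h_{\rm inv}(a)=\sup_\mu h(\mu).
$$

Here $h(\mu)$ is the Kolmogorov–Sinai entropy of an invariant probability measure $\mu$. The first quantity is the one estimated in [2]. The third is the topological entropy of the compactified map studied in [7].

Except for the bouncing ball orbits, every orbit alternates forever between *visits* to a half disc and *crossings* of the rectangle, and it visits the two caps in turn. Let visit $k$ have $j_k$ bounces and be followed by crossing $k$. When $j_k\ge2$, put $\sigma_k=1$ for upward arrows and $\sigma_k=-1$ for downward arrows. Let $\alpha_k\in(-\pi/2,\pi/2)$ be the elevation of the velocity at the start of crossing $k$. Let $n_k$ be the number of bounces in this crossing, taken with the sign of $\alpha_k$. The itinerary determines $j_k$, $\sigma_k$ and $n_k$.

Reflect the table, if necessary, so that the visited cap is on the right. All bounces of visit $k$ have the same signed angle of incidence $\chi_k\in(-\pi/2,\pi/2)$, and $\sin\chi_k$ is the angular momentum about the center of the cap. For a single bounce or an upward visit, each bounce turns the velocity counterclockwise by $\pi-2\chi_k$. The whole visit takes its polar angle from $(-1)^{n_{k-1}}\alpha_{k-1}$ to $\pi-\alpha_k$. No multiple of $2\pi$ is lost, because the outward normals at the bounces have polar angles in $[-\pi/2,\pi/2]$. A downward visit is the mirror image of an upward one. Hence

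$$
\chi_k=\frac{\sigma_k(j_k-1)\pi+(-1)^{n_{k-1}}\alpha_{k-1}+\alpha_k}{2j_k}.\tag{2}
$$

Crossing $k$ starts at height $\sin\chi_k/\cos\alpha_k$ and ends at height $-\sin\chi_{k+1}/\cos\alpha_k$. Unfolding it across the straight edges gives

$$
2a\sin\alpha_k-2n_k\cos\alpha_k+\sin\chi_k+(-1)^{n_k}\sin\chi_{k+1}=0.\tag{3}
$$

The next statement was tested numerically in [2] and proved for a finer partition in [4]. We include a short proof, since we need it also for orbits through the junctions.

**Lemma 1.** *An orbit that is not a bouncing ball orbit is determined by its itinerary. Consequently $h_{\rm per}\le h_{\rm sym}$ and $h_{\rm inv}\le h_{\rm sym}$.*

*Proof.* Let $\delta_k$ be the difference of the angles $\alpha_k$ of two orbits with the same itinerary. The function $2a\sin\alpha-2n_k\cos\alpha$ has positive derivative where $n_k\alpha\ge0$. The mean value theorem applied to (2) and (3) therefore gives

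$$
(b_k+c_k+c_{k+1})\delta_k\pm c_k\delta_{k-1}\pm c_{k+1}\delta_{k+1}=0,\qquad b_k>0,\quad 0<c_k\le\tfrac12 .
$$

The numbers $D_k=c_k(|\delta_k|-|\delta_{k-1}|)$ then satisfy $D_{k+1}\ge D_k+b_k|\delta_k|$. If some $\delta_k\neq0$, then $D_{k+1}>0$ or $D_k<0$, and $|\delta|$ grows at least linearly in one direction. This is impossible for angles. So the two orbits have the same $\alpha_k$ and $\chi_k$, and they coincide.

It follows that $N_a(p)\le W_a(p)$. The bouncing ball orbits carry no entropy, so the partition by itineraries of one chord computes $h(\mu)$ for every $\mu$. This gives the second inequality. ∎

Both of our lower bounds use the following observation.

**Lemma 2.** *Suppose that $B$ distinct itineraries of $p$ chords all begin and end on the same piece, and that every periodic concatenation of them is realized by a periodic orbit. Suppose that these orbits stay uniformly away from the junctions and from grazing. Then $h_{\rm per}$ and $h_{\rm inv}$ are at least $(\ln B)/p$.*

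*Proof.* At most one concatenation describes a bouncing ball orbit, so $N_a(lp)\ge B^l-1$. The closure of the set of collisions at which the blocks start is compact and invariant under the $p$th iterate. Itineraries depend continuously on its points, so it factors onto the full shift on $B$ symbols. The variational principle completes the proof. ∎

### B. Sequences that are never pruned

We look for orbits whose collisions alternate between the upper and lower halves of the table. Take a sequence $(m_k,d_k)$ of even period $q$, with integers $m_k\ge1$ and $d_k\in\{0,1\}$, such that $p=\sum_{k=1}^q(m_k+1+d_k)$ is even. Put $e_0=1$ and $e_{k+1}=(-1)^{m_k+1+d_{k+1}}e_k$. Place visit 0 on the left cap and prescribe

$$
j_k=1+d_k,\qquad n_k=e_km_k,\qquad \sigma_k=-e_k .
$$

We call this a *zigzag itinerary*. Crossing $k$ has $m_k$ bounces, and visit $k$ has one or two.

The substitution $\alpha_k=e_k(\pi/2-\gamma_k)$ turns (2) and (3) into

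$$
Y_k=2m_k+\xi_{d_k}(\gamma_k,\gamma_{k-1})+\xi_{d_{k+1}}(\gamma_k,\gamma_{k+1}),\qquad Y_k:=2a\cot\gamma_k,\tag{4}
$$

where

$$
\xi_0(\gamma,\gamma')=\frac{\sin\frac{\gamma-\gamma'}2}{\sin\gamma},\qquad
\xi_1(\gamma,\gamma')=\frac{\sin\frac{\gamma+\gamma'}4}{\sin\gamma}.
$$

Conversely, a solution of (4) with all $\gamma_k\in(0,\pi/2)$ is a true orbit provided that

$$
\gamma_{k\pm1}<3\gamma_k\quad\text{for all }k.\tag{5}
$$

To see this, consider a visit between crossings with angles $\gamma$ and $\gamma'$. A single bounce lies at angular distance $(\gamma+\gamma')/2$ from an end of the cap. Two bounces lie at distances $(3\gamma-\gamma')/4$ and $(3\gamma'-\gamma)/4$ from opposite ends. By (5) these points are interior to the cap. The heights of entry and exit are, up to sign, the corresponding values of $\xi$, and (5) gives $|\xi|<1$. So the visit takes place inside the half disc. Equation (4) then says that each crossing joins the exit of one visit to the entry of the next, with exactly $m_k$ bounces. The factor 3 in (5) is familiar from the analysis of orbits near the bouncing ball family [11].

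**Lemma 3.** *A zigzag itinerary is realized by a periodic orbit for every $a>0$ if, for all $k$,*

$$
m_{k+1}+d_{k+1}\le 2m_k+1+d_k,\qquad m_{k-1}+d_k\le 2m_k+1+d_{k+1}.\tag{6}
$$

*For fixed $a$ and a fixed bound on the $m_k$, these orbits stay uniformly away from the junctions and from grazing.*

*Proof.* We first show that a periodic solution of (4) in $(0,\pi/2)$ with $\gamma_{k\pm1}\le3\gamma_k$ for all $k$ satisfies the strict inequalities (5).

The weak inequalities give $|\xi_d|\le1$ and $\xi_1(\gamma,\gamma')\ge\sin(\gamma/3)/\sin\gamma>1/3$. At an index where $\gamma_k$ is largest, both terms $\xi$ in (4) are nonnegative. Hence $Y_k\ge2$ there, and so everywhere.

For neighboring angles $\gamma,\gamma'$ with values $Y,Y'$, we claim that

$$
\xi_0(\gamma,\gamma')\ge\frac12-\frac Y4.\tag{7}
$$

If $\gamma'\le\gamma$, this follows from $\xi_0\ge0$ and $Y\ge2$. If $\Delta=\gamma'-\gamma>0$, then

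$$
-\xi_0=\frac{\sin(\Delta/2)}{\sin\gamma}\le\frac{\sin(\Delta/2)\cos(\Delta/2)}{\sin\gamma\,\cos\gamma'}=\frac12\Big(\frac Y{Y'}-1\Big)\le\frac Y4-\frac12 .
$$

Now suppose that neighboring crossings, with $m$ and $m'$ bounces, have angles $\gamma=3\gamma'$. Let $d$ refer to the visit between them, and $\bar d$ to the visit at the other end of the crossing with angle $\gamma$. At the common visit we have $\xi_d(\gamma',\gamma)=2d-1$ and $\xi_d(\gamma,\gamma')=\sin(\gamma/3)/\sin\gamma>1/3$. Since $\tan3\gamma'\ge3\tan\gamma'$, we get

$$
3Y\le Y'\le2(m'+d).
$$

If $\bar d=1$, then $Y>2m+2/3$, so $3Y>6m+2\ge4m+4$. If $\bar d=0$, then (7) gives $Y>2m+5/6-Y/4$, so $3Y>24m/5+2>4m+2$. In both cases $m'+d>2m+1+\bar d$, which contradicts (6). This proves strictness.

To produce a solution we maximize a length-type function, a classical device also used in [6]. On the cube $[0,\pi/2]^q$ put

$$
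\Phi=\sum_{k=1}^q\big(2a\sin\gamma_k+2m_k\cos\gamma_k+\Psi_k\big),\qquad
\Psi_k=\begin{cases}2\cos\frac{\gamma_k-\gamma_{k-1}}2,&d_k=0,\\[2pt] 4\cos\frac{\gamma_k+\gamma_{k-1}}4,&d_k=1.\end{cases}
$$

Its interior critical points are the solutions of (4). It is strictly concave, so its maximizer is unique and depends continuously on $a$.

A maximizer that satisfies the weak form of (5) is interior. Indeed, if one angle vanishes then all do, and $\partial\Phi/\partial\gamma_k=2a>0$. If $\gamma_k=\pi/2$, then $\partial\Phi/\partial\gamma_k\le-2m_k<0$. By the first part of the proof, such a maximizer satisfies (5) strictly. The set of $a>0$ for which the maximizer satisfies (5) is therefore both open and closed. It contains all large $a$, since every angle tends to $\pi/2$ as $a\to\infty$. Hence it contains every $a>0$.

Finally, $2\le Y_k\le2m_k+2$ confines the angles to a compact subset of $(0,\pi/2)$. The contradiction above used only closed conditions on four consecutive angles: two of the equations (4), the weak form of (5), and $Y\ge2$. By compactness, the ratios $\gamma_{k\pm1}/\gamma_k$ stay uniformly below 3. This keeps the collisions away from the junctions. The angles of incidence are $\gamma_k$ on the edges and at most $\pi/4$ on the caps, so they stay away from grazing. ∎

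For example, (6) holds for every sequence with $m_k\in\{1,2\}$.

### C. The limiting recurrence

Consider collisions that lie alternately on the upper and lower halves of the boundary, with abscissas $|x_i|\le1/2$. Put $g_a(x)=\operatorname{sgn}(x)\max(|x|-a,0)$. The height of the boundary over $x$ is $H(x)=(1-g_a(x)^2)^{1/2}$, and the horizontal component of the outward normal is $g_a(x)$. The law of reflection is equivalent to

$$
\beta_i-\beta_{i-1}=-2\arcsin g_a(x_i),\qquad \beta_i=\arctan\frac{x_{i+1}-x_i}{H(x_i)+H(x_{i+1})}.
$$

Separating the leading terms, we write this exactly as

$$
x_{i+1}-2x_i+x_{i-1}+4g_a(x_i)=\rho_a(x_{i-1},x_i,x_{i+1}).\tag{8}
$$

Here $\rho_a$ is continuous and $|\rho_a|\le C\max(|x_{i-1}|,|x_i|,|x_{i+1}|)^3$, with $C$ independent of $a$. For $x_i=aX_i$ with bounded $X_i$, Eq. (8) becomes Eq. (1) with an error $O(a^2)$.

We attach the letters $L,F,R$ to the intervals $(-\infty,-1]$, $[-1,1]$, $[1,\infty)$. A word $\omega$ is *compatible* with a sequence $X$ if each $X_i$ lies in the interval of $\omega_i$. A *contact* is an index with $X_i=\pm1$. A word is *regular* if it is compatible with a solution of (1) that has no contacts. Let $W_*(n)$ be the number of regular words $\omega_0\dots\omega_n$. It is submultiplicative, and we define

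$$
h_*=\lim_{n\to\infty}\frac{\ln W_*(n)}n .
$$

Given $\omega$, put $\varepsilon_i=1$ if $\omega_i=F$ and $\varepsilon_i=-1$ otherwise. The difference $\delta$ of two solutions compatible with $\omega$ satisfies $\mathcal D\delta=0$, where

$$
(\mathcal D\delta)_i=\delta_{i+1}+\delta_{i-1}-2\varepsilon_i\delta_i .
$$

We call $(i,i+1)$ a *switch* if $\varepsilon_i\ne\varepsilon_{i+1}$. The next lemma expresses the hyperbolicity of (1), which is of the kind studied by Wojtkowski [12].

**Lemma 4.**

(i) *If $\mathcal D\delta=0$, then $|\delta_i|$ is a convex function of $i$.*

(ii) *If $|\mathcal D\delta|\le E$ at both indices of a switch $(i,i+1)$, then*
$$\max(|\delta_{i-1}|,|\delta_{i+2}|)\ge\tfrac32\max(|\delta_i|,|\delta_{i+1}|)-E.$$

(iii) *Let $\omega$ and $\delta$ have a common period divisible by $n\ge4$, with a switch at $(ln-1,ln)$ for every $l$. If $|\mathcal D\delta|\le E$ at these indices and $|\mathcal D\delta|\le E'$ elsewhere, then $\max|\delta_i|\le2E+n^2E'$. In particular, $\mathcal D$ is invertible on sequences of that period.*

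*Proof.* Part (i) is the triangle inequality. Part (ii) follows from the identity $(2u-v)^2+(2v+u)^2=5(u^2+v^2)$ and the bound $\sqrt{5/2}>3/2$.

For (iii), let $\Delta=\max|\delta_i|$, and let $\Delta'$ be the maximum over the indices of the given switches. Between these switches the second difference of $|\delta|$ is at least $-E'$, so $\Delta\le\Delta'+n^2E'/8$. By (ii), $\Delta'\le\frac23(\Delta+E)$. The two inequalities give the claim. ∎

We shall use five elementary properties of (1).

**(P1)** Solutions without contacts in a given finite range of indices are dense. This holds because $(X_0,X_1)\mapsto(X_i,X_{i+1})$ is a homeomorphism of the plane.

**(P2)** A solution is determined by its values at two indices and a compatible word between them, and on that stretch it depends affinely on the two values. This follows from Lemma 4(i).

**(P3)** A solution other than $X\equiv\pm1$ has no three consecutive contacts, since $X_{i-1}+X_{i+1}=2X_i$ at a contact. It is therefore compatible with at most $2^{2n/3+2}$ words of $n+1$ letters.

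**(P4)** A regular word does not contain $RRR$, because $G(X)<2$ for $X>1$. It does not contain $RF\cdots FR$, because $X_i$ is linear in $i$ on such a stretch. The same holds for $L$.

**(P5)** There are only $O(n^6)$ regular words of $n+1$ letters without $F$. Indeed, for such a word $(-1)^iX_i=A+Bi+4l_i$, where $l_i$ is an integer fixed by the earlier letters and $|l_i|\le n^2$. By induction, the word is determined by the position of $(A,B)$ relative to $O(n^3)$ fixed lines.

## III. Results

In the following, $h(a)$ denotes any one of $h_{\rm per}(a)$, $h_{\rm sym}(a)$ and $h_{\rm inv}(a)$.

**Theorem 1.** *For every $a>0$ we have $h(a)>0.55$.*

*Proof.* In the Appendix we find an even $p$ and more than $0.576^{-p}$ zigzag blocks of $p$ chords, with $m_k\le5$, all of whose concatenations obey (6). Lemmas 1, 2 and 3 give $h(a)>-\ln0.576>0.55$. ∎

This bound is slightly larger than $\frac12\ln3=0.5493\ldots$. That inequality is what will allow us to disregard all orbits of the disc except the vertical diameter.

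**Theorem 2.** *We have $\lim_{a\to0}h(a)=h_*$, and $0.55<h_*\le\ln(1+\sqrt2)$.*

The upper bound on $h_*$ follows from (P4). A regular word consists of runs of one or two letters $L$ or $R$, taken in turn and separated by any number of letters $F$. The growth rate of such words is $-\ln z$, where $(z+z^2)/(1-z)=1$, that is, $z=\sqrt2-1$. We prove the rest of the theorem in two parts.

### A. The entropy is asymptotically at most $h_*$

Let $\mathcal L(n)$ be the set of itineraries of $n$ chords that occur for arbitrarily small $a$. For fixed $n$ and small $a$ no other itinerary occurs, so

$$
\limsup_{a\to0}h_{\rm sym}(a)\le\frac1n\ln|\mathcal L(n)|.\tag{9}
$$

We shall show that

$$
\limsup_{n\to\infty}\frac1n\ln|\mathcal L(n)|\le\max\big(h_*,\tfrac12\ln3\big).\tag{10}
$$

For an itinerary in $\mathcal L(n)$, choose orbit segments that realize it along a sequence $a\to0$. Let $\varphi_i$ be the polar angle of the outward normal at collision $i$. Let $\theta_i\in(0,\pi)$ be the angle from the counterclockwise tangent to the outgoing chord. Then $\varphi_{i+1}=\varphi_i+\theta_i+\theta_{i+1}$.

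The position vector of a collision differs from the unit normal by at most $a$. Conservation of angular momentum along a chord therefore gives $|\cos\theta_{i+1}-\cos\theta_i|\le2a$. After passing to a subsequence we have

$$
\theta_i\to\theta\in[0,\pi],\qquad \varphi_i\to\varphi+2i\theta,\qquad 0\le i\le n .
$$

Call the index $i$ *polar* if $\varphi+2i\theta\equiv\pi/2\pmod\pi$. At any other index the limit determines which cap is hit. At a polar index it leaves three possible pieces. There are four cases.

**(a) $\theta\notin\{0,\pi/2,\pi\}$.** No two consecutive indices are polar. The arrows are determined by the sign of $\theta-\pi/2$. The $O(n^2)$ lines $\varphi+2i\theta\in\pi/2+\pi\mathbb Z$ divide the rectangle $[0,2\pi]\times[0,\pi]$ into $O(n^4)$ cells, edges and vertices. This case therefore contributes $O(n^43^{n/2})$ itineraries.

**(b) $\theta\in\{0,\pi\}$, or $\theta=\pi/2$ with no polar index.** If $\theta=0$, the collisions advance counterclockwise while the normal turns through a total angle that tends to zero. The itinerary then consists of at most three constant runs, and its arrows are determined. The case $\theta=\pi$ is the mirror image. If $\theta=\pi/2$, the two caps alternate. This case contributes $O(n^2)$ itineraries.

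In the remaining cases the limit is the vertical diameter. Equation (8) applies, and $s=\max|x_i|$ tends to zero. The itinerary is determined by a word in $L,F,R$ and by whether the first collision is at the top or the bottom.

**(c) $s/a\to\infty$ along a subsequence.** Divide (8) by $s$ and use $|g_a(x)-x|\le a$. Along a further subsequence, $x_i/s$ tends to a nonzero solution of $v_{i+1}+2v_i+v_{i-1}=0$, that is, to $(-1)^i(A+Bi)$. This vanishes at no more than one index, and its sign determines the letter elsewhere. This case contributes $O(n)$ itineraries.

**(d) $s/a$ is bounded.** Along a subsequence, $x_i/a$ tends to a solution $X$ of (1) that is compatible with the word. The word need not be regular, because $X$ may have many contacts. Fix an integer $T$ and distinguish three possibilities.

First, let $X\equiv1$. The word then avoids $L$. Since a billiard orbit visits the caps in turn, the word has the form $F^iR^jF^l$. Together with $X\equiv-1$ this gives $O(n^2)$ words.

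Second, let $X\not\equiv\pm1$ have two contacts at distance at most $T$. By (P2) there are at most $4T3^T(n+1)$ such solutions. By (P3) each is compatible with at most $2^{2n/3+2}\le4\cdot3^{n/2}$ words.

Third, let the contacts of $X$ be more than $T$ apart. By (P1) our word differs from some regular word only at the contacts. The number of such words is at most

$$
W_*(n)\sum_{l\le n/T+1}\binom{n+1}{l}2^l .
$$

The exponential growth rate of the sum tends to zero as $T\to\infty$.

Adding all contributions, and letting first $n$ and then $T$ tend to infinity, we obtain (10). By (9) and the proof of Theorem 1, the right side of (10) is at least $-\ln0.576>\frac12\ln3$. The maximum is therefore attained by $h_*$, and

$$
h_*>0.55,\qquad \limsup_{a\to0}h(a)\le h_* .\tag{11}
$$

### B. The entropy is asymptotically at least $h_*$

We construct horseshoes of (1) that avoid $\pm1$ and have entropy close to $h_*$, and then transfer them to the stadium. The scheme is that of Katok [13]. Its version for piecewise affine maps, in which positive entropy is used to obtain stable segments, is due to Buzzi [14]; see also [7] for the stadium at fixed $a$. Here the phase space is not compact and the perturbation is not piecewise affine, so we give the whole argument.

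*Step 1: a measure on solutions.* By (P1), every regular word extends in both directions. The regular words thus form the language of a subshift of entropy $h_*$. Let $\nu$ be an ergodic measure of entropy $h_*$ on this subshift. By (P5) the letter $F$ has positive probability. Its probability is also less than one, since $h_*>0$. So almost every $\omega$ has infinitely many letters $F$, and infinitely many switches, in both directions.

Such a sequence is compatible with a solution of (1). To see this, take solutions that realize longer and longer central words of $\omega$. They are bounded at two fixed indices with the letter $F$, so by (P2) a subsequence converges.

This solution $X(\omega)$ is unique. The modulus of the difference of two solutions is convex and is at most 2 at every letter $F$. It is therefore constant, and it vanishes by Lemma 4(ii).

Almost surely $X(\omega)$ has no contacts. Otherwise it would almost surely have two, and by (P2) it would take only countably many values. By ergodicity these would be the shifts of one periodic solution. If that solution is not $\equiv\pm1$, then (P3) gives $h_*\le\frac23\ln2$, which contradicts (11). If it is $\equiv\pm1$, then $\omega$ contains $RF\cdots FR$ or $LF\cdots FL$, which contradicts (P4).

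*Step 2: stable and unstable segments.* Consider the one-sided solutions $(Z_i)_{i\ge0}$ of (1) that are compatible with $\omega_0\omega_1\cdots$. They form a convex set. The modulus of the difference of two of them is convex and bounded, hence nonincreasing. So $Z_0$ determines $Z$, and $Z_0$ ranges over an interval $J(\omega)$ that depends only on $\omega_0\omega_1\cdots$.

If $X_0(\omega)$ is interior to $J(\omega)$, then $X\pm\delta$ are both such solutions for some $\delta\ne0$. The restriction of $\delta$ to $i\ge1$ is still nonzero, so the same property holds for the shift of $\omega$. By ergodicity, the property has probability 0 or 1.

If the probability were 0, then $\omega_0\omega_1\cdots$ would leave at most two choices for $(X_0,X_1)$. Since there are no contacts, it would leave at most two choices for the entire past of $\omega$. Then $nh_*\le\ln2$ for all $n$, which is false.

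Hence for almost every $\omega$ there are $r>0$ and a solution $(s_i)_{i\ge0}$ of $\mathcal Ds=0$, with $s_0=1$ and $|s_i|$ nonincreasing, such that

$$
\operatorname{dist}(X_i,\{\pm1\})\ge r|s_i|\qquad(i\ge0).\tag{12}
$$

The same argument with time reversed gives a solution $(u_i)_{i\le0}$, with $u_0=1$ and $|u_i|$ nondecreasing, for which the analogue of (12) holds.

*Step 3: concatenation.* Choose $r>0$ and a set $\Lambda$ of positive measure with the following properties:

- Both estimates of Step 2 hold on $\Lambda$ with this $r$.
- The pair $\omega_{-1}\omega_0$ is fixed on $\Lambda$ and forms a switch.
- Each of $X_{-1}$ and $X_0$ lies in a fixed interval of length $\zeta=r/36$.

Fix $\eta>0$. By the ergodic theorem there are arbitrarily large $n$ such that the sequences in $\Lambda$ whose $n$th shift is also in $\Lambda$ have measure at least $\nu(\Lambda)^2/2$. By the Shannon–McMillan–Breiman theorem, for a large such $n$ these sequences show at least $e^{(h_*-\eta)n}$ different blocks $b=\omega_0\dots\omega_{n-1}$. For each block choose one such sequence, and let $X^b$ be its solution.

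Take any periodic concatenation of blocks, and concatenate the corresponding strings $X^b_0,\dots,X^b_{n-1}$. The result $\tilde X$ solves (1) except at the two indices adjacent to each joint, where the error is at most $\zeta$. Replace $G$ at each index by the affine branch that the letter prescribes. By Lemma 4(iii), the resulting linear system has a periodic solution $X^*$ with $|X^*_i-\tilde X_i|\le2\zeta$.

We must check that $X^*$ has the prescribed letters. On one block $b$, put $\delta_i=X^*_i-X^b_i$ for $0\le i\le n$. Then $\mathcal D\delta=0$ for $0<i<n$, and $|\delta_0|,|\delta_n|\le3\zeta$.

For the sequence chosen for $b$, let $s$ be the solution of Step 2 based at time 0, and let $u$ be the one based at time $n$, so that $u_n=1$. Lemma 4(ii), applied at the switches $(n-1,n)$ and $(-1,0)$, gives $|s_n|\le2/3$ and $|u_0|\le2/3$. Matching the values at $0$ and $n$, we find $\delta=cs+c'u$ with $|c|,|c'|\le9\zeta=r/4$. By (12) and its analogue,

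$$
|\delta_i|\le\tfrac12\operatorname{dist}(X^b_i,\{\pm1\}).
$$

So $X^*$ has the prescribed letters and solves (1). There are finitely many blocks. Hence there are $\kappa>0$ and $M$, independent of the concatenation, such that $\operatorname{dist}(X^*_i,\{\pm1\})\ge2\kappa$ and $|X^*_i|\le M$.

*Step 4: return to the stadium.* Take a concatenation with an even number of blocks in its period. We seek a periodic solution of (8) in the form $x=a(X^*+\delta)$, with $\max|\delta_i|\le\kappa$. In this cube the letters do not change, and (8) reads

$$
\delta=a^{-1}\mathcal D^{-1}\rho_a\big(a(X^*+\delta)\big).
$$

By Lemma 4(iii), the right side is bounded by $(n^2+2)Ca^2(M+\kappa)^3$. This is at most $\kappa$ for all small $a$, independently of the concatenation. Brouwer's theorem then gives a solution.

Placing the collisions alternately at the top and at the bottom, we obtain periodic billiard orbits. For fixed $a$ they stay uniformly away from the junctions and from grazing. Lemma 2, applied to pairs of blocks, and Lemma 1 give $h(a)\ge h_*-\eta$ for all small $a$. Together with (11), this proves Theorem 2. ∎

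### C. Where the entropy is carried

The straight edges make up a vanishing fraction of the boundary as $a\to0$. Nevertheless, measures of nearly maximal entropy concentrate next to them.

**Theorem 3.** *Let $\mu_a$ be invariant probability measures with $h(\mu_a)\to h_*$ as $a\to0$, for example the measures of maximal entropy. For every $\eta>0$ there is an $M$ such that $\mu_a(|x|\le Ma)\ge1-\eta$ for all small $a$.*

*Proof.* Otherwise there are $\eta>0$ and $a_l\to0$ with $\mu_{a_l}(|x|>la_l)>\eta$. Fix a large $n$. An itinerary of $n$ chords that starts in the set $\{|x|>la_l\}$ for infinitely many $l$ falls under case (a), (b) or (c) of Section III A. For large $l$ this set therefore carries at most $V(n)=C'n^43^{n/2}$ itineraries, with $C'$ an absolute constant. By (9) and Theorem 1, $V(n)\le|\mathcal L(n)|$ when $n$ is large.

We bound the entropy of the partition by itineraries of $n$ chords by conditioning on this set. For large $l$ this gives

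$$
n\,h(\mu_{a_l})\le\ln2+\eta\ln V(n)+(1-\eta)\ln|\mathcal L(n)| .
$$

Let $l\to\infty$ and then $n\to\infty$. By (10) and (11) we obtain $h_*\le\frac\eta2\ln3+(1-\eta)h_*$. This contradicts $h_*>\frac12\ln3$. ∎

## IV. Summary

The geometric rules of Biham and Kvale single out sequences that are pruned in every stadium. Rule (6) is a counterpart: the sequences that obey it are pruned in no stadium. There are enough of them to give entropy above 0.55 at every length. For $a>\sqrt3$ the bounds of [6] are stronger, but they do not extend to short tables.

The orbits given by (6) satisfy $\tan\gamma_k\le a$. As $a\to0$ they all collapse onto the vertical diameter of the disc while keeping distinct itineraries. Magnifying this diameter by $1/a$ produces the recurrence (1), and Theorem 2 shows that this recurrence accounts for all of the limiting entropy.

We have no closed form for $h_*$ and no rate of convergence, and we do not know whether $h(a)\ge h_*$ for every $a$. The periodic orbits constructed here have even period, so our statements about $N_a(p)$ concern the upper limit in $p$.

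## Appendix: Counting the Sequences That Are Never Pruned

We restrict to $1\le m_k\le5$ and describe crossing $k$ by the state $(d_k,m_k,d_{k+1})$. There are 20 states. Rule (6) allows the transition $(d,m,d')\to(d',m',d'')$ exactly when

$$
m'+d'\le2m+1+d,\qquad m+d'\le2m'+1+d''.
$$

Put $z=0.576$ and give the state $(d,m,d')$ the weight $z^{m+1+d'}$. The exponent is the number of bounces in the crossing and the visit that follows it. Let $A$ be the matrix whose entry for an allowed transition is the weight of the final state, and whose other entries are zero. The required powers satisfy

$$
z^2=0.331776,\quad z^3>0.191102,\quad z^4>0.110075,
$$
$$
z^5>0.063403,\quad z^6>0.036520,\quad z^7>0.021035 .
$$

Table I gives a positive vector $f$ such that $Af>f$ in every component.

**Table I.** An asterisk stands for either 0 or 1. The number $g$ is the weight times $f$, rounded down. The last column is the sum of $g$ over the allowed successors, and is a lower bound for $Af$.

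| State $(d,m,d')$ | $f$ | $g$ | Excluded successors $(m',d'')$ | Sum |
|---|---|---|---|---|
| $(0,1,0)$ | 910 | 301.9 | $m'\ge4$ | 917.6 |
| $(0,1,1)$ | 810 | 154.7 | $m'\ge3$ | 815.0 |
| $(1,1,0)$ | 975 | 323.4 | $m'=5$ | 981.9 |
| $(1,1,1)$ | 965 | 184.4 | $m'\ge4$ | 971.6 |
| $(*,2,0)$ | 1000 | 191.1 | none | 1009.4 |
| $(0,2,1)$ | 1030 | 113.3 | $m'=5$ | 1035.9 |
| $(1,2,1)$ | 1055 | 116.1 | none | 1063.4 |
| $(*,3,0)$ | 1000 | 110.0 | none | 1009.4 |
| $(*,3,1)$ | 735 | 46.6 | $(1,0)$ | 740.0 |
| $(*,4,0)$ | 700 | 44.3 | $(1,0)$ | 707.5 |
| $(*,4,1)$ | 550 | 20.0 | $m'=1$ | 555.6 |
| $(*,5,0)$ | 550 | 20.0 | $m'=1$ | 552.8 |
| $(*,5,1)$ | 360 | 7.5 | $m'=1$ and $(2,0)$ | 364.5 |

It follows that the spectral radius of $A$ exceeds 1, so $\operatorname{tr}A^q$ grows exponentially along a subsequence. Let $B(v,q,p)$ be the number of closed paths at the state $v$ with $q$ crossings and $p$ bounces. Then

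$$
\operatorname{tr}A^q=\sum_v\sum_{p\le7q}B(v,q,p)\,z^p .
$$

This sum has at most $140q$ terms, so $B(v,q,p)>z^{-p}$ for some $v$, $q$ and $p$.

Ordered pairs of these paths give more than $z^{-2p}$ distinct zigzag blocks, each with $2q$ crossings and $2p$ chords. Both numbers are even, so each block restores the initial cap and the initial sign $e_k$. The blocks can therefore be concatenated freely, and every concatenation obeys (6). These are the blocks used in Theorem 1.
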